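\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Algebraic properties and growth of Killing vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

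\begin{abstract}
Let a connected Lie group $G$ act effectively and isometrically on a connected Riemannian manifold $M$. Xu and Nikonorov located the bounded Killing vector fields in a Levi decomposition of $\fg=\mathrm{Lie}(G)$. We show that their structure theorem holds under sublinear growth, that their spectral theorem holds under subexponential growth, and that both thresholds are optimal. When $M$ is homogeneous, we prove that the maximal length of a nonzero Killing vector field on balls of radius $r$ either grows exponentially or is asymptotic to $cr^d$. The integer $d$ is determined by $\fg$ and the field alone, and its sharp bound is $\dim M-2$ when $\dim M\geq4$. If an amenable group acts transitively, the growth is always comparable to $r^{k/2}e^{\lambda r}$, with an explicit integer $k$ and an explicit $\lambda\geq0$. Without amenability, it need not be comparable to any function $r^ae^{\lambda r}$.
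\smallskip

\noindent\textbf{Mathematics Subject Classification (2020)}: 53C30, 53C20, 22E15, 22E25.

\noindent\textbf{Key words}: Killing vector field; polynomial growth; Levi decomposition; Jordan decomposition; homogeneous space; solvmanifold.
\end{abstract}

\maketitle

\section{Introduction}

Let a connected Lie group $G$ act effectively and isometrically on a connected Riemannian manifold $M$, and regard the elements of $\fg=\mathrm{Lie}(G)$ as Killing vector fields. Nikonorov \cite{Ni} proved that $\ad(X)$ has only imaginary eigenvalues when $X\in\fg$ has constant length. Xu and Nikonorov \cite{XN} obtained the same conclusion for bounded $X$ from a structure theorem. Let $\fg=\fr+\fs$ be a Levi decomposition, $\fn$ the nilradical, and $\fs=\fs_c\oplus\fs_{nc}$ the splitting into compact and noncompact parts. Write $X=X_r+X_s$ with $X_r\in\fr$ and $X_s\in\fs$. Their Theorem 1.3 states that a bounded $X$ satisfies
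\begin{equation}\label{XN}
X_s\in\fc_{\fs_c}(\fr)\quad\mbox{and}\quad X_r\in\fc(\fn),
\end{equation}
where $\fc$ denotes centralizers and centers. For homogeneous $M$, their Theorem 1.5 lists all bounded $X\in\fg$. These results are closely related to the work of Tits \cite{Ti} and Wolf \cite{Wo1,Wo2} on bounded displacement, and to that of Greenleaf and Moskowitz \cite{GM} on bounded orbits of automorphism groups.

Our aim is to remove the boundedness assumption. We fix $o\in M$ and study the \emph{growth function}
$$\beta_X(r)=\sup\{|X(x)| : \dist(o,x)\leq r\}.$$
We write $f_1\asymp f_2$ if $f_1/f_2$ stays between two positive constants for large $r$.

For $Y\in\fg$, let $D(Y)$ be the sum of the hyperbolic and nilpotent parts of $\ad(Y)$ (see Section \ref{jordan}). Put $\fb_{-1}=0$ and, for integers $d\geq0$,
$$\fb_d=\{X\in\fg : D(Y_0)D(Y_1)\cdots D(Y_d)X=0\ \mbox{ for all }Y_0,\dots,Y_d\in\fg\}.$$
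These subspaces form an increasing chain of ideals. Their union $\fb_\infty$ is the largest ideal on which every $\ad(Y)$ has only imaginary eigenvalues. For nilpotent $\fg$ the chain is the upper central series, and for semi-simple $\fg$ we have $\fb_0=\fb_\infty=\fs_c$.

Our first theorem needs neither homogeneity nor completeness.

\begin{theorem}\label{thm1}
Let a connected Lie group $G$ act effectively and isometrically on a connected Riemannian manifold $M$, and let $X=X_r+X_s\in\fg$.
\begin{enumerate}
\item If $\liminf_{r\to\infty}\beta_X(r)/r=0$, then $X_s\in\fc_{\fs_c}(\fr)$ and $X_r\in\fc(\fn)$.
\item If $\liminf_{r\to\infty}\beta_X(r)/r^{d+1}=0$ for an integer $d\geq0$, then $X_r$ and $X_s$ lie in $\fb_d$. In particular, $(\ad\fn)^{d+1}$ annihilates both.
\item If $\liminf_{r\to\infty}r^{-1}\log\beta_X(r)\leq0$, then $X\in\fb_\infty$. Consequently $X_s\in\fs_c$, $[X,\fs_{nc}]=0$, and $\ad(X)$ has only imaginary eigenvalues.
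\end{enumerate}
\end{theorem}

Part (1) strengthens Theorem 1.3 of \cite{XN}, and part (3) strengthens Theorem 1.2 and Corollary 1.4 there. The thresholds cannot be raised. For the motion group of the Euclidean plane, the rotation field grows linearly and violates \eqref{XN}. On a hyperbolic plane of curvature $-\kappa^2$, with $\kappa>0$ arbitrarily small, an infinitesimal translation has growth $\asymp e^{\kappa r}$ and a nonzero real eigenvalue. The next theorem, applied to $M=G$, shows that (2) is optimal for every $G$ and every $d$.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, assume that $M/G$ is compact. Then $\beta_X(r)\asymp r^d$ for $X\in\fb_d\setminus\fb_{d-1}$, and $\beta_X$ grows at least exponentially for $X\notin\fb_\infty$. If $G$ is transitive and $n=\dim M$, then moreover:
\begin{enumerate}
\item For $X\in\fb_d\setminus\fb_{d-1}$, the limit $\lim_{r\to\infty}\beta_X(r)/r^d$ exists and is positive.
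\item Here $d\leq n-2$ if $n\geq4$, and $d\leq n-1$ if $n\leq3$. Every such value occurs on some homogeneous $n$-manifold.
\item For $X\notin\fb_\infty$ there are $\lambda,c,C>0$ such that, for large $r$,
$$ce^{\lambda r}\leq\beta_X(r)\leq Cr^{\dim\fg-1}e^{\lambda r}.$$
\end{enumerate}
\end{theorem}

So on a homogeneous space, sublinear growth implies boundedness and subexponential growth implies polynomial growth. The degree depends on neither the metric nor the isotropy subgroup. For $d=0$, this independence is Theorem 1.6 of \cite{XN}.

It is natural to expect that in (3) one always has $\beta_X(r)\asymp r^ae^{\lambda r}$ for some $a$. We prove this when the transitive group is amenable, i.e.\ when $\fs_{nc}=0$. This includes all Riemannian solvmanifolds.

\begin{theorem}\label{thm3}
Let a connected amenable Lie group act transitively and isometrically on $M$. Then every nonzero Killing vector field $X$ on $M$ satisfies
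$$\beta_X(r)\asymp r^{k/2}e^{\lambda r}$$
for an integer $k\geq0$ and a real number $\lambda\geq0$. If $\lambda=0$, then $k$ is even. Every pair $(k,\lambda)$ with $\lambda>0$ occurs.
\end{theorem}

Section \ref{exponents} gives formulas for $k$ and $\lambda$. For $\lambda>0$ we prove only comparability, and do not claim that the ratio of the two sides converges. Without amenability the expectation is false.

\begin{theorem}\label{thm4}
There are a $16$-dimensional connected Lie group with a smooth family of left invariant metrics, indexed by $\alpha\in\R$, and a right invariant vector field $X$, such that:
\begin{enumerate}
\item For almost every $\alpha$, $\beta_X(r)\asymp r^{1/2}e^{3r}$.
\item For rational $\alpha$, $\beta_X(r)\asymp re^{3r}$.
\item For a residual set of $\alpha$, the function $\log(e^{-3r}\beta_X(r))/\log r$ has lower limit $1/2$ and upper limit $1$ as $r\to\infty$.
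\end{enumerate}
\end{theorem}

All four theorems are proved by studying finite-dimensional representations, where several ingredients have precedents. The triangular structure of distal linear groups is due to Conze and Guivarc'h \cite{CG}. The dichotomy in Theorem \ref{thm2} parallels that of Guivarc'h \cite{Gu} and Jenkins \cite{Je} for volume growth, and its part (1) parallels the volume asymptotics of Pansu \cite{Pa} and Breuillard \cite{Br}. Eberlein \cite{Eb} estimated the exponential growth of orbits of self adjoint groups. Theorem \ref{thm2}(3) comes from a standard estimate for linear switching systems; see \cite{CMS,PJ}. For such systems, non-integer exponents appear in \cite{GZ,PJ}, and the subdivision of paths in Section \ref{upper} resembles that of words in \cite{PJ}. The Baire category argument for Theorem \ref{thm4}(3) is the one Morris \cite{Mo} used for pairs of matrices. The metrics in that theorem imitate Ma\~n\'e's Lagrangians \cite{Ma}, whose minimizers follow a prescribed vector field.

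Section 2 translates the growth of Killing vector fields into the growth of orbits in a representation. Theorems \ref{thm1} and \ref{thm2} are proved in Section 3, Theorem \ref{thm3} in Section 4, and Theorem \ref{thm4} in Section 5.

\section{Preliminaries in Lie theory and Riemannian geometry}

All modules are real and finite-dimensional. We use one letter for a representation of $G$ and its differential. The letters $c,C$ denote positive constants, which may change from line to line and never depend on $r$.

\subsection{Jordan decompositions and elliptic modules}\label{jordan}

A real endomorphism $T$ is uniquely a sum $T_e+T_h+T_n$ of commuting endomorphisms, where $T_e$ is \emph{elliptic} (semi-simple with imaginary eigenvalues), $T_h$ is \emph{hyperbolic} (diagonalizable over $\R$), and $T_n$ is nilpotent. The three parts are real polynomials in $T$ without constant term, so they pass to invariant subspaces and quotients. The parts of a derivation are derivations. For a representation $\rho$ of $\fg$ on $V$, we have
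\begin{equation}\label{parts}
\rho(\ad(Y)_eZ)=[\rho(Y)_e,\rho(Z)],\qquad \rho(\ad(Y)_hZ)=[\rho(Y)_h,\rho(Z)].
\end{equation}
We call $V$ \emph{elliptic} if every $\rho(Y)$ is elliptic. We use the standard facts that $[\fg,\fr]\subset\fn$, and that $[\fg,\fr]$ acts trivially on irreducible modules \cite[Ch.~I, \S5]{Bo}.

\begin{lemma}\label{elliptic}
\begin{enumerate}
\item If $V$ is elliptic, then $\rho(\fg)$ is skew-symmetric for some inner product.
\item If $V$ is irreducible and $\rho(\fs_{nc})=0$, there are a character $\mu:\fg\to\R$ and an inner product such that every $\rho(Y)-\mu(Y)$ is skew-symmetric. We call $\mu$ the \emph{weight} of $V$.
\item If all $\rho(Y)$ have only imaginary eigenvalues, then $\rho(\fs_{nc})=0$ and all composition factors of $V$ are elliptic.
\end{enumerate}
\end{lemma}

\begin{proof}
A noncompact simple Lie algebra contains a nonzero element which is hyperbolic in every representation. So $\rho(\fs_{nc})=0$ in (1) and (3).

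In (1), the elements of $[\fg,\fr]$ act nilpotently, hence trivially. In (2) they also act trivially, so by Schur's lemma each element of $\rho(\fr)$ is a real scalar plus an elliptic operator. In this case replace $\rho$ by $\rho-\mu$, where $\mu=\operatorname{tr}\rho/\dim V$. In both cases $\rho(\fr)$ is now elliptic and commutes with $\rho(\fg)$. It generates a bounded Abelian group, which commutes with the compact group generated by $\rho(\fs_c)$. Averaging over the closure of their product proves (1) and (2). The rest of (3) follows from (2).
\end{proof}

For any module $V$, put $D(Y)=\rho(Y)_h+\rho(Y)_n$, $V_{-1}=0$, and
$$V_d=\{v\in V: D(Y)v\in V_{d-1}\mbox{ for all }Y\in\fg\},\qquad V_\infty=\bigcup_d V_d.$$
For the adjoint module, $V_d=\fb_d$. Since $\rho(g)D(Y)\rho(g)^{-1}=D(\Ad(g)Y)$, each $V_d$ is a submodule, and $V_d/V_{d-1}$ is elliptic. By Lemma \ref{elliptic}(3), $V_\infty$ is the largest submodule on which all $\rho(Y)$ have only imaginary eigenvalues.

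\subsection{Growth in a representation}

Fix an inner product on $\fg$. Let $|g|$ be the distance from $e$ to $g$ in the left invariant metric, and let $G_r=\{g:|g|\leq r\}$. Then $|g^{-1}|=|g|$ and $G_{r+s}=G_rG_s$. By inversion, $|g|$ is also the distance in the right invariant metric. So $g$ is the endpoint of a path
\begin{equation}\label{path}
\dot g(t)=Y(t)g(t),\qquad g(0)=e,\qquad |Y(t)|=1,\qquad 0\leq t\leq |g|.
\end{equation}
We take this path to be a geodesic. By the Euler equation, $\dot Y$ is then a fixed quadratic function of $Y$, so $|\dot Y|$ is bounded independently of $g$.

For a representation $\rho$ of $G$ on a normed space $V$, put
$$\phi_v(r)=\max_{g\in G_r}\|\rho(g)v\|,\qquad \Phi(r)=\Phi_V(r)=\max_{g\in G_r}\|\rho(g)\|.$$
Note that $\Phi(r+s)\leq\Phi(r)\Phi(s)$.

Let $\cA$ be the linear span of $\rho(G)$. It is a unital algebra containing $\rho(\fg)$. Let $\cC_r\subset\cA$ be the convex hull of $\pm\rho(G_r)$. Then
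\begin{equation}\label{hull}
\cC_r\cC_s\subset\cC_{r+s},\qquad\mbox{and}\qquad \|av\|\leq\phi_v(r),\ \ \|a\|\leq\Phi(r)\ \mbox{ for }a\in\cC_r.
\end{equation}
By analyticity $\rho(G_1)$ spans $\cA$. Therefore \emph{every bounded subset of $\cA$ lies in a multiple of $\cC_1$}. In particular, if $v$ generates $V$, then $\Phi(r)\leq C\phi_v(r+1)\leq C\Phi(1)\phi_v(r)$, so
\begin{equation}\label{cyclic}
\phi_v\asymp\Phi .
\end{equation}

\subsection{Killing vector fields as vectors in a representation}

The Killing vector fields on $M$ form a finite-dimensional $G$-module, which contains the adjoint module. A Killing vector field that vanishes on a nonempty open set is zero. So for any compact neighborhood $B$ of $o$, the formula $\|X\|=\max_B|X|$ defines a norm, and in this norm
\begin{equation}\label{phiX}
\phi_X(r)=\max\{|X(x)|:x\in G_rB\}.
\end{equation}

\begin{lemma}\label{compare}
\begin{enumerate}
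\item We have $\phi_X(r)\leq\beta_X(Cr)$ for $r\geq1$.
\item If $M/G$ is compact, then for suitable $B$ we also have $\beta_X(r)\leq\phi_X(Cr)$ for $r\geq1$.
\item If $G$ is transitive, choose the inner product on $\fg$ so that $Y\mapsto Y(o)$ is an isometry from the orthogonal complement of its kernel onto $T_oM$. Let $B$ be the closed unit ball about $o$. Then $\phi_X(r)=\beta_X(r+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit map $g\mapsto go$ is equivariant, hence Lipschitz. This gives (1).

For (2), choose $B$ so that the translates of its interior cover $M$. Then $M$ is complete, so the closed $1$-neighborhood of $B$ is compact and lies in $G_cB$ for some $c$. By induction, the ball of integer radius $m$ about $o$ lies in $G_{cm}B$.

In (3), the orbit map is a Riemannian submersion of complete manifolds. So $G_ro$ is the closed ball of radius $r$, and $G_rB$ is the closed ball of radius $r+1$.
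\end{proof}

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

\subsection{A key lemma}

The following lemma shows that each operator $D(Y)$ lowers the growth by a factor of $r$.

\begin{lemma}\label{key}
For each $Y\in\fg$ there is $C$ such that $rD(Y)\in C\,\cC_{r+1}$ for all $r\geq1$.
\end{lemma}

\begin{proof}
Assume $|Y|=1$ and put $T=\rho(Y)$, so that $e^{tT}\in\cC_r$ for $|t|\leq r$. Let $P_\mu\in\cA$ be the spectral projections of $T_h$. It suffices to treat each $rD(Y)P_\mu$.

If $\mu\neq0$, take $t=r\operatorname{sgn}\mu$ and write
$$rD(Y)P_\mu=e^{tT}\cdot\bigl(re^{-tT}D(Y)P_\mu\bigr).$$
The second factor is bounded in $\cA$, so the product lies in $C\,\cC_{r+1}$.

For $\mu=0$ and $|t|\leq r$, we have $e^{tT_n}P_0=e^{tT}\cdot e^{-tT_e}P_0\in C\,\cC_{r+1}$. Let $l=\dim V$. By Lagrange interpolation there are constants $c_j$ with $p'(0)=\sum_{j=0}^lc_jp(j/l)$ for all polynomials $p$ of degree at most $l$. Taking $p(x)=e^{xrT_n}P_0$ gives $rD(Y)P_0=rT_nP_0\in C\,\cC_{r+1}$.
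\end{proof}

\subsection{The growth of an arbitrary vector}

\begin{proposition}\label{growth}
Let $V$ be a normed $G$-module and $v\in V$.
\begin{enumerate}
\item If $v\notin V_{d-1}$, then $\phi_v(r)\geq cr^d$ for large $r$.
\item If $v\in V_d$, then $\phi_v(r)/r^d$ has a finite limit as $r\to\infty$.
\item If $v\notin V_\infty$, there is $\lambda>0$ with $ce^{\lambda r}\leq\phi_v(r)\leq Cr^{\dim V-1}e^{\lambda r}$ for $r\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose $Y_1,\dots,Y_d$ with $w=D(Y_1)\cdots D(Y_d)v\neq0$. By Lemma \ref{key} and \eqref{hull}, $r^d\|w\|\leq C\phi_v(d(r+1))$.
\smallskip

(2) We may assume $V=V_d$. Write $V=U_0\oplus\dots\oplus U_d$ with $V_j=V_{j-1}\oplus U_j$. Give $U_j\cong V_j/V_{j-1}$ an invariant inner product, and make the sum orthogonal. We use this inner product for operator norms. Write $\rho(g)=\sum_{p=0}^d\rho_p(g)$, where $\rho_p(g)$ maps each $U_j$ to $U_{j-p}$. Then $\rho_0$ is an orthogonal representation.

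Let $\Delta_r$ act on $U_j$ as $r^j$. For $|Y|=1$ and $r\geq1$, the operator $\Delta_r\rho(Y)\Delta_r^{-1}$ is skew-symmetric up to $O(1/r)$. Integrating along \eqref{path}, we find that $\Delta_r\rho(g)\Delta_r^{-1}$ is bounded for $g\in G_r$. That is,
\begin{equation}\label{blocks}
\|\rho_p(g)\|\leq Cr^p\qquad(g\in G_r,\ r\geq1).
\end{equation}
This settles $d=0$, because $\phi_v$ is nondecreasing. For $d\geq1$, it remains to show that the bounded function $f(r)/r^d$ converges, where $f(r)=\max_{g\in G_r}\|\rho_d(g)v\|$ is taken in the given norm of $V$.

Let $g=g_q\cdots g_1$ with $|g_i|\leq R$ and $R\geq1$. Put $h_i=g_i\cdots g_1$, $h_0=e$, and $\xi_i=\rho_0(h_i)^{-1}\rho_1(g_i)\rho_0(h_{i-1})$. Expanding the product and using \eqref{blocks}, we get
\begin{equation}\label{expand}
\rho_d(g)=\rho_0(g)\sum_{i_1<\dots<i_d}\xi_{i_d}\cdots\xi_{i_1}+O(q^{d-1}R^d).
\end{equation}
Here and below, the implied constants depend only on the representation and the chosen inner products.

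Fix $\eps\in(0,1)$. Choose $R_\eps\geq1$ so that $\rho_0(G_{R_\eps})$ is $\eps$-dense in $\rho_0(G)$, and assume $R\geq R_\eps/\eps$. For $m\geq1$, form a new product $g'$ by replacing each $g_i$ with $m$ consecutive factors of the form $g_ia$, where $|a|\leq R_\eps$. The elements $a$ are chosen one after another. If $h'$ is the product formed so far, we require
$$\|\rho_0(ah')-\rho_0(h_{i-1})\|\leq\eps.$$
Then $|g'|\leq(1+\eps)mqR$ and $\rho_0(g')=\rho_0(g)+O(\eps)$. Since $\rho_1(g_ia)=\rho_1(g_i)\rho_0(a)+O(R_\eps)$, each of the $m$ operators which replace $\xi_i$ equals $\xi_i+O(\eps R)$. Apply \eqref{expand} to $g'$. Only $O(m^dq^{d-1})$ terms of its sum use some index $i$ more than once. Hence
$$\rho_d(g')=m^d\bigl(\rho_d(g)+O((\eps+q^{-1})(qR)^d)\bigr).$$
Every $g\in G_{qR}$ can be factored as above, and $f$ is nondecreasing. Letting $m\to\infty$ gives
$$(1+\eps)^d\liminf_{r\to\infty}\frac{f(r)}{r^d}\geq\frac{f(qR)}{(qR)^d}-C(\eps+q^{-1}).$$
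Take the upper limit as $R\to\infty$, and then let $q\to\infty$ and $\eps\to0$. This shows $\liminf f(r)/r^d\geq\limsup f(r)/r^d$.
\smallskip

(3) We may assume that $v$ generates $V$. By \eqref{cyclic} it suffices to estimate $\Phi_V$.

First consider an irreducible module $U$, with its own $\cA$ and $\cC_r$. Then $a\cA a'\neq0$ for all nonzero endomorphisms $a,a'$ of $U$. By compactness, $\max_{b\in\cC_1}\|aba'\|\geq c\|a\|\|a'\|$. Therefore
$$c\,\Phi_U(r)\Phi_U(s)\leq\Phi_U(r+s)\leq\Phi_U(r)\Phi_U(s),$$
and Fekete's lemma gives $\Phi_U(r)\asymp e^{\lambda_Ur}$ for some $\lambda_U\geq0$.

Let $\lambda$ be the largest $\lambda_U$ among the composition factors of $V$. Then $\Phi_V(r)\geq ce^{\lambda r}$. Since $V\neq V_\infty$, some $\rho(Y)$ has an eigenvalue with nonzero real part, so $\lambda>0$. For a submodule $V'$ with quotient $V''$, variation of constants along \eqref{path} gives
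$$\Phi_V(r)\leq C\Bigl(\Phi_{V'}(r)+\Phi_{V''}(r)+\int_0^r\Phi_{V'}(r-t)\Phi_{V''}(t)\,dt\Bigr).$$
The upper bound follows by induction on the length of $V$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

By Lemma \ref{compare}(1) and Proposition \ref{growth}, the three hypotheses imply $X\in\fb_0$, $X\in\fb_d$ and $X\in\fb_\infty$ respectively.

Any ideal $\mathfrak{i}$ containing $X$ also contains $X_r$ and $X_s$. Indeed, the projection of $\mathfrak{i}$ to $\fs$ is a semi-simple ideal of $\fs$. Its image in $\fg/\mathfrak{i}$ lies in the solvable image of $\fr$, so that image is zero. Since $D(Y)=\ad(Y)$ for $Y\in\fn$, this proves (2).

Suppose $X\in\fb_\infty$. By Lemma \ref{elliptic}(3), $\fs_{nc}$ commutes with $\fb_\infty$, in particular with $X$ and $X_s$. Hence $X_s\in\fs_c$. The operator $\ad(X)$ maps $\fg$ into $\fb_\infty$, where its eigenvalues are imaginary. This proves (3).

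Finally, suppose $X\in\fb_0$. Then $X_r$ and $X_s$ commute with $\fn$. Since $[\fg,\fr]\subset\fn$, the subspace $\fn+\R X_r$ is a nilpotent ideal, so $X_r\in\fc(\fn)$. Also $\ad(X_s)^2\fr\subset[X_s,\fn]=0$. The operator $\ad(X_s)$ is semi-simple because $X_s\in\fs_c$, so $[X_s,\fr]=0$. This proves (1).\qed

\subsection{Proof of Theorem \ref{thm2}}

All statements except (2) follow from Lemma \ref{compare} and Proposition \ref{growth}.

Since $d$ is determined by $\beta_X$, in (2) we may take $G$ to be the identity component of the full isometry group. The isotropy algebra $\fh$ at $o$ then acts elliptically on $\fg$. An element of $\fh\cap\fn$ is thus central, and vanishes on all of $M$. So $\fh\cap\fn=0$ and $\dim\fn\leq n$.

Assume $d\geq\max(1,n-1)$. We will show that $d=n-1$ and $n\leq3$. Put $W_0=\fb_d$, and let $W_{j+1}$ be the span of all $D(Y)W_j$. These are ideals with elliptic quotients, and
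$$W_0\supsetneq W_1\supsetneq\dots\supsetneq W_d\supsetneq W_{d+1}=0.$$
In particular $\dim W_1\geq d$. Lemma \ref{elliptic}(3) gives the following rule. If $W_j\subset\mathfrak{i}$, and $\mathfrak{i}'\subset\mathfrak{i}$ are ideals with $\mathfrak{i}/\mathfrak{i}'$ a completely reducible $\fg$-module, then $W_{j+1}\subset\mathfrak{i}'$. As $\fg/\fn$ is reductive, $W_1\subset\fn$.
\smallskip

{\bf Claim:} $\fg$ does not act on $\fn$ by nilpotent operators.

Otherwise $\fr=\fn$ and $[\fs,\fn]=0$, so $\fg/[\fn,\fn]$ is reductive. Then $W_1\subset[\fn,\fn]$, which has dimension at most $\max(0,n-2)<d$. This contradiction proves the claim.
\smallskip

If $\dim\fn=d$, then $W_1=\fn$, and the quotients $W_j/W_{j+1}$ for $1\leq j\leq d$ are one-dimensional. Being elliptic, they are trivial modules, which contradicts the claim. So $d<\dim\fn\leq n$. This forces $d=n-1$ and $\fg=\fh+\fn$.

The quotients of the lower central series $\fn=\fn^1\supset\fn^2\supset\cdots$ are now completely reducible. The rule gives $W_j\subset\fn^j$, so $\fn^{n-1}\neq0$. Suppose $n\geq4$. Then $\dim\fn/\fn^2=2$, and $\dim\fn^j/\fn^{j+1}=1$ for $2\leq j\leq n-1$. The bracket $\fn/\fn^2\times\fn^2/\fn^3\to\fn^3/\fn^4$ is nonzero, so its kernel in $\fn/\fn^2$ is an invariant line. Hence $\fh$ preserves a complete flag in $\fn$. Being elliptic, it acts trivially on $\fn$, which again contradicts the claim. This proves the bounds.

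For sharpness, take the nilpotent Lie group of dimension $n\geq2$ whose nonzero brackets are $[e_1,e_i]=e_{i+1}$ for $2\leq i<n$, with a left invariant metric. The field $e_{n-d}$ has degree $d$ for $0\leq d\leq n-2$. The degree $n-1$ is attained by the translation field of $\R$, the rotation field of $\R^2$, and the rotation field $X$ of the three-dimensional Heisenberg group. In the last case $X\in\fb_\infty$, and $\ad(Y)^2X\neq0$ for every noncentral $Y$ in the Heisenberg algebra.\qed

\section{Proof of Theorem \ref{thm3}}

\subsection{The exponents}\label{exponents}

Assume $\fs_{nc}=0$, and choose the inner product on $\fg$ as in Lemma \ref{compare}(3). Let $V$ be the $G$-module of Killing vector fields generated by $X$. Then $\beta_X\asymp\Phi$ by \eqref{cyclic}.

Each composition factor of $V$ has a weight $\mu\in\fg^*$ by Lemma \ref{elliptic}(2). Let $\lambda$ be the largest norm of these weights. If $\lambda=0$, then $V=V_\infty$, and Proposition \ref{growth} gives $\beta_X\asymp r^d$ for an integer $d$. From now on assume $\lambda>0$.

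Call a weight $\chi$ a \emph{top weight} if $|\chi|=\lambda$. Let $A=A_\chi$ be the unit vector with $\chi=\lambda\langle A,\cdot\rangle$. Then
\begin{equation}\label{quad}
\chi(Y)=\lambda-\tfrac{\lambda}{2}|Y-A|^2\qquad\mbox{for }|Y|=1.
\end{equation}
Let $P=P_\chi$ be the spectral projection of $\rho(A)_h$ for the eigenvalue $\lambda$, and put
$$N_\chi=\rho(A)_nP,\qquad \fz_\chi=\ker\ad(A)_h\cap\ker\chi.$$
The subalgebra $\ker\ad(A)_h=\R A\oplus\fz_\chi$ has $\fz_\chi$ as an ideal, and its image under $\rho$ commutes with $P$ by \eqref{parts}. On a composition factor of weight $\mu$, the projection $P$ acts as the identity if $\mu=\chi$, and as zero otherwise.

As $\chi$ runs over the top weights, we call
\begin{itemize}
\item the operators $D(Y)P_\chi$ with $Y\in\fz_\chi$ the \emph{letters of degree $1$};
\item the operators $N_\chi$ the \emph{letters of degree $2$}.
\end{itemize}
A \emph{word} is a product $a_0x_1a_1\cdots x_ma_m$, where $m\geq0$, the $x_i$ are letters, and $a_i\in\cA$. Its degree is the sum of the degrees of its letters. Every letter acts as zero on every composition factor, so words of large degree vanish. We define
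$$k=\mbox{the largest degree of a nonzero word}.$$
Let $\cI_j$ be the span of the words of degree at least $j$. Then $\cI_i\cI_j\subset\cI_{i+j}$ and $\cI_{k+1}=0$. We will prove that $\Phi(r)\asymp r^{k/2}e^{\lambda r}$.

\subsection{The lower bound}

The element $\exp(rA_\chi)$ shows that $\Phi(r)\geq e^{\lambda r}$, so we may assume $k\geq1$.

\begin{lemma}\label{letters}
For each letter $x$ of degree $p$ there is a family
$$T(s)=\sum_{j=0}^ks^jm_j(s)\ \in\ Ce^{-\lambda s^2}\cC_{s^2+C}\qquad(s\geq1),$$
where $m_j(s)\in\cI_j$ has a limit as $s\to\infty$, and $m_p(s)=x$.
\end{lemma}

\begin{proof}
Fix a top weight $\chi$ and $Y\in\fz_\chi$. Write $E=\rho(A)_e$, $E'=\rho(Y)_e$ and $N=N_\chi$. Define
$$T(s)=e^{-sE'}\exp\bigl(s^2N+s\rho(Y)\bigr)P.$$

Put $u(t)=s^{-1}e^{t\ad(A)_e}Y$, and solve $\dot g=(A+u(t))g$ with $g(0)=e$. We have $\chi(u(t))=0$, so $u(t)\perp A$. Also $|u(t)|\leq C/s$. Hence $|g(s^2)|\leq s^2+C$. By \eqref{parts}, $\rho(u(t))=s^{-1}e^{tE}\rho(Y)e^{-tE}$, and therefore
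$$\rho(g(t))=e^{tE}\exp\bigl(t(\rho(A)_h+\rho(A)_n+s^{-1}\rho(Y))\bigr).$$
It follows that $T(s)=e^{-\lambda s^2}e^{-sE'}e^{-s^2E}\rho(g(s^2))P$. The factors $e^{-sE'}e^{-s^2E}$ and $P$ are bounded in $\cA$, which gives the asserted inclusion.

Next put $Z(\theta)=s^2e^{-s\theta E'}Ne^{s\theta E'}+sD(Y)P$. Iterated variation of constants gives the finite expansion
$$T(s)=P+\sum_{q\geq1}\int_{0\leq\theta_1\leq\dots\leq\theta_q\leq1}Z(\theta_q)\cdots Z(\theta_1)\,d\theta .$$
Let $s^jm_j(s)$ collect the terms carrying the factor $s^j$. Then $m_j(s)\in\cI_j$. As $E'$ is elliptic, $m_j(s)$ is a finite combination, with constant coefficients, of integrals of functions $e^{\sqrt{-1}s\ell(\theta)}$ over simplices, where the $\ell$ are real linear forms. So it converges by the Riemann--Lebesgue lemma. Finally $m_1(s)=D(Y)P$, and for $Y=0$ we have $m_2(s)=N$.
\end{proof}

Take a nonzero word $a_0x_1a_1\cdots x_ma_m$ of degree $k$, and let $T_i$ be the family attached to $x_i$. Fix $\sigma=(\sigma_1,\dots,\sigma_m)$ with positive entries. Since $\cI_{k+1}=0$, as $r\to\infty$ we have
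$$a_0T_1(\sigma_1\sqrt r)a_1\cdots T_m(\sigma_m\sqrt r)a_m=r^{k/2}\bigl(\Pi(\sigma)+o(1)\bigr),$$
where $\Pi$ is a homogeneous polynomial of degree $k$ with values in $\cA$. The chosen word is one of its coefficients, so $\Pi\neq0$. By homogeneity we can choose $\sigma$ with $\sum\sigma_i^2=1$ and $\Pi(\sigma)\neq0$. The left side then lies in $Ce^{-\lambda r}\cC_{r+C}$. Therefore $\Phi(r)\geq cr^{k/2}e^{\lambda r}$ for large $r$.

\subsection{The upper bound}\label{upper}

The submodules $F_j=\cI_jV$ satisfy $V=F_0\supset\dots\supset F_{k+1}=0$, and a letter of degree $p$ maps $F_j$ into $F_{j+p}$. Refine this chain to a composition series $V=W_0\supset W_1\supset\dots\supset W_l=0$. For $a<l$, let $\mu_a$ be the weight of $W_a/W_{a+1}$, and let $j(a)$ be the largest $j$ with $W_a\subset F_j$.

A \emph{frame} is a choice of complements $U_a$ of $W_{a+1}$ in $W_a$, with inner products for which every $\rho(Y)-\mu_a(Y)$ is skew-symmetric on $U_a\cong W_a/W_{a+1}$. Given a frame and $\delta,\eps\in(0,1]$, define a Euclidean norm by
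$$\|w\|_{\delta,\eps}^2=\sum_a\delta^{2a}\eps^{2j(a)}|w_a|^2,\qquad w=\sum_a w_a,\quad w_a\in U_a.$$
The following facts are read off from the triangular block matrices.
\begin{itemize}
\item[(a)] Changing the frame or $\delta$ changes the norm by a factor which is bounded independently of $\eps$.
\item[(b)] If $T$ preserves every $W_a$, then $\|T\|_{\delta,\eps}\leq C\|T\|$. If $TW_a\subset W_{a+1}$ and $TF_j\subset F_{j+p}$ for all $a$ and $j$, then $\|T\|_{\delta,\eps}\leq C\delta\eps^p\|T\|$. Here $C$ is independent of $\delta$ and $\eps$.
\end{itemize}
The upper bound follows from two claims.
\smallskip

{\bf Claim 1:} For each top weight $\chi$ there are a frame and $\delta,\eta>0$ such that
$$\langle(\rho(Y)-\lambda)w,w\rangle_{\delta,\eps}\leq\eps^2\|w\|_{\delta,\eps}^2$$
for all $w\in V$, all $\eps\in(0,1]$, and all unit vectors $Y$ with $|Y-A_\chi|\leq2\eta$.
\smallskip

Write $A=A_\chi$, $P=P_\chi$, $Q=1-P$ and $E=\rho(A)_e$. We first construct the frame. For $\mu_a\neq\chi$, choose $U_a\subset QV$.

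For the remaining indices, consider the representation $\pi=\rho-\chi$ of $\R A\oplus\fz_\chi$ on $PF_j/PF_{j+1}$. All letters act on this quotient as zero. Hence $\pi(A)$ and all elements of $\pi(\fz_\chi)$ are elliptic. By Lemma \ref{elliptic}(1), $\pi(\fz_\chi)$ generates a bounded group. This group is normalized by the bounded group $e^{\R\pi(A)}$, so $\pi$ is skew-symmetric for some inner product.

Transfer this inner product to an $E$-invariant complement $Z_j$ of $PF_{j+1}$ in $PF_j$. For $\mu_a=\chi$, let $U_a$ be the orthogonal complement of $Z_{j(a)}\cap W_{a+1}$ in $Z_{j(a)}\cap W_a$. The flag formed by the $Z_j\cap W_a$ is $\pi$-invariant, so each of these $U_a$ is $\pi$-invariant.

If $Y$ lies in the image of $\ad(A)_h$, then $\chi(Y)=0$, and $P\rho(Y)P=0$ by \eqref{parts}. This image is a complement of $\R A\oplus\fz_\chi$ in $\fg$. So for all $Y\in\fg$,
$$P(\rho(Y)-\chi(Y))P=S(Y)+\nu(Y).$$
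Here both terms are linear in $Y$, the operator $S(Y)$ preserves each $U_a$ and is skew-symmetric on it, and $\nu(Y)F_j\subset F_{j+1}$. Because $E$ preserves each $Z_j$, we have $\nu(A)=N_\chi$.

Now let $Y=A+u$ be a unit vector, and put $x=\|Pw\|_{\delta,\eps}$ and $y=\|Qw\|_{\delta,\eps}$. Choose $\kappa,\eta>0$ such that $\mu_a(Y)\leq\lambda-\kappa$ whenever $\mu_a\neq\chi$ and $|u|\leq2\eta$. By \eqref{quad}, the block diagonal part of $\rho(Y)-\lambda$ contributes at most
$$-\tfrac\lambda2|u|^2x^2-\kappa y^2$$
to the inner product in the claim. Since $\rho(A)$ commutes with $P$, the strictly triangular part of $\rho(Y)$ is
$$R=N_\chi+\nu(u)+P\rho(u)Q+Q\rho(u)P+QRQ.$$
By (b), it contributes at most
$$C\delta\bigl(\eps^2x^2+\eps|u|x^2+2|u|xy+y^2\bigr)\leq2C\delta\bigl(\eps^2x^2+|u|^2x^2+y^2\bigr).$$
Choosing $2C\delta\leq\min(1,\lambda/2,\kappa)$ proves Claim 1.
\smallskip

{\bf Claim 2:} Fix any frame. If $r=|g|\geq1$ and $\eps=r^{-1/2}$, then $\|e^{-\lambda r}\rho(g)\|_{1,\eps}\leq C$.
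\smallskip

Take one $\eta$ which works in Claim 1 for all top weights, so small that the closed $2\eta$-balls about the vectors $A_\chi$ are disjoint. Join $e$ to $g$ by the geodesic \eqref{path}. Since $\dot Y$ is bounded, there is $\tau\in(0,1]$, independent of $g$, such that $Y$ varies by at most $\eta$ on each interval of length $\tau$. Divide $[0,r]$ into \emph{steps} with lengths in $[\tau/2,\tau]$.

A step has \emph{type} $\chi$ if $|Y-A_\chi|\leq2\eta$ throughout it. A step has at most one type. If it does not have type $\chi$, then $|Y-A_\chi|\geq\eta$ throughout it. Merge consecutive steps of the same type, and leave the steps without type as they are. This gives intervals $I_1,\dots,I_m$ and a factorization
$$e^{-\lambda r}\rho(g)=T_m\cdots T_1,$$
where $T_i$ is the solution operator of $\dot w=(\rho(Y(t))-\lambda)w$ over $I_i$.

We have $\|T_i\|_{1,\eps}\leq C$ for all $i$. For an interval with a type, this follows from Claim 1 and (a), because $\eps^2r=1$. For an interval without type, it follows from (b), because its length is at most $1$.

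The $a$-th diagonal block of $T_{i+1}T_i$ has norm
$$\exp\int_{I_i\cup I_{i+1}}(\mu_a(Y(t))-\lambda)\,dt.$$
The integrand is nonpositive. If $|\mu_a|<\lambda$, it is bounded away from zero. If $\mu_a$ is a top weight, then one of the two intervals contains a step which does not have type $\mu_a$, and on that step the integrand is at most $-\lambda\eta^2/2$. So all diagonal blocks of $T_{i+1}T_i$ have norm at most some $\vartheta<1$, independent of $g$ and $i$.

Passing from $\|\cdot\|_{1,\eps}$ to $\|\cdot\|_{\delta,\eps}$ leaves the norms of the diagonal blocks unchanged, and multiplies the norms of the other blocks by at most $\delta$. Hence $\|T_{i+1}T_i\|_{\delta,\eps}\leq\vartheta+C\delta\leq1$ for a small $\delta$ independent of $g$. Grouping the factors in pairs and applying (a) proves Claim 2.
\smallskip

Since $\eps^k\|w\|_{1,1}\leq\|w\|_{1,\eps}\leq\|w\|_{1,1}$, Claim 2 gives $\Phi(r)\leq Cr^{k/2}e^{\lambda r}$ for $r\geq1$.

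It remains to realize a given pair $(k,\lambda)$ with $\lambda>0$. Let $(t,s)\in\R^2$ act on $V=\R^{k+1}$ by $e^{\lambda t+sJ}$, where $J$ is a nilpotent Jordan block. Give $\R^2\ltimes V$ the left invariant metric for which the standard basis is orthonormal, and let $X$ generate the module $V$. Then
$$\beta_X(r)\asymp\max_{t^2+s^2\leq r^2}e^{\lambda t}(1+|s|)^k\asymp r^{k/2}e^{\lambda r}.$$
This completes the proof of Theorem \ref{thm3}.\qed

\section{Proof of Theorem \ref{thm4}}

\subsection{The metrics}

Let $L=\mathrm{SL}_2(\R)\times\mathrm{SL}_2(\R)\times\R^2$ act on $V=\R^2\otimes\R^2\otimes\R^2$ by
$$\rho(g_1,g_2,z,s)=e^z\,g_1\otimes g_2\otimes\begin{pmatrix}1&s\\0&1\end{pmatrix}.$$
Put $G=L\ltimes V$, which has dimension $16$. The vector $X=e_1\otimes e_1\otimes e_2$ generates the module $V$, and defines a right invariant vector field on $G$.

On the torus $(\R/2\pi\mathbb{Z})^2$, put $\psi(\theta)=3-\cos\theta_1-\cos\theta_2$. Let $m>0$ be the constant for which $1-m/\psi$ has mean zero. Write the elements of $\mathrm{Lie}(L)$ as
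$$Y=(Y_1,Y_2,\zeta,\sigma),\qquad Y_j=\begin{pmatrix}a_j&b_j-c_j\\b_j+c_j&-a_j\end{pmatrix}.$$
Put $\ell=3\zeta-a_1-a_2$ and $\omega=(\omega_1,\omega_2)=(1,\alpha)$. Define an inner product by
$$3|Y|^2=\zeta^2+\sum_{j=1}^2\bigl(a_j^2+b_j^2+(2c_j-\omega_j\ell)^2\bigr)+(\sigma-\ell+m\zeta)^2.$$
Extend it to $\fg$ by a fixed inner product on $V$, with $V$ orthogonal to $\mathrm{Lie}(L)$. Then $G\to L$ is a Riemannian submersion. By Lemma \ref{compare}(3) and \eqref{cyclic},
$$\beta_X(r)\asymp\Phi_\alpha(r):=\max\{e^z\|g_1\|\|g_2\|(1+|s|) : (g_1,g_2,z,s)\in L_r\}.$$

Consider a path $\dot g=Y(t)g$ in $L$ starting at $e$, and two unit vectors $v_1,v_2\in\R^2$. Write
$$g_j(t)v_j=e^{h_j}\bigl(\cos(\theta_j/2),\sin(\theta_j/2)\bigr),\qquad h=z+h_1+h_2.$$
Then $\Phi_\alpha(r)$ is the maximum of $e^h(1+|s|)$ over all $v_1,v_2$ and all paths of length at most $r$. A direct computation gives $\dot s=\sigma$ and
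$$\dot h=\zeta+\sum_j(a_j\cos\theta_j+b_j\sin\theta_j),\qquad \dot\theta_j=2(c_j-a_j\sin\theta_j+b_j\cos\theta_j).$$
Let $A(\theta)\in\mathrm{Lie}(L)$ be the vector with
$$\zeta=1,\quad a_j=\cos\theta_j,\quad b_j=\sin\theta_j,\quad 2c_j=\omega_j\psi(\theta),\quad \sigma=\psi(\theta)-m.$$
It has unit length, and $\dot h=3\langle A(\theta),Y\rangle$. So along a unit speed path, with $u=Y-A(\theta)$,
\begin{equation}\label{system}
\dot h=3-\tfrac32|u|^2,\qquad \dot\theta=\psi(\theta)\omega+O(|u|),\qquad \dot s=\psi(\theta)-m+O(|u|).
\end{equation}

\subsection{The growth estimates}

For every $\alpha$ and large $r$, we have
\begin{equation}\label{both}
c\,r^{1/2}e^{3r}\leq\Phi_\alpha(r)\leq Cre^{3r}.
\end{equation}
The upper bound is immediate from \eqref{system}. For the lower bound, let $\partial_\sigma$ be the coordinate vector of $\sigma$, which is orthogonal to every $A(\theta)$. Follow $Y=A(\theta)\pm r^{-1/2}\partial_\sigma$ for time $r$. Both paths have length at most $r+C$ and end with $h=3r$. Their final values of $s$ differ by $2\sqrt r$, and the lower bound follows.
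\smallskip

For almost every $\alpha$, we have $|\langle q,\omega\rangle|\geq c|q|^{-2}$ for all nonzero $q\in\mathbb{Z}^2$. Fourier series then give a smooth function $f$ on the torus with $\langle\omega,\nabla f\rangle=1-m/\psi$. By \eqref{system}, $\frac{d}{dt}(s-f(\theta))=O(|u|)$. Put $\mathcal{E}=\int|u|^2dt$. For a unit speed path of length at most $r$, the Cauchy--Schwarz inequality gives
$$e^h(1+|s|)\leq Ce^{3r-3\mathcal{E}/2}\bigl(1+\sqrt{r\mathcal{E}}\bigr)\leq Cr^{1/2}e^{3r}.$$
Together with \eqref{both}, this proves (1).
\smallskip

Now let $\alpha$ be rational, and follow $Y=A(\theta)$ from $\theta=0$. Then $\theta$ runs periodically along the closed curve $\tau\mapsto\tau\omega$, with $d\tau=\psi\,dt$. Over one period, $s$ changes by $\oint(1-m/\psi)\,d\tau$. The expansion
$$\frac1\psi=\sum_{i\geq0}3^{-i-1}(\cos\theta_1+\cos\theta_2)^i$$
shows that all Fourier coefficients $\gamma_q$ of $1/\psi$ are positive. The mean of $1-m/\psi$ on the closed curve is $-m\sum\gamma_q$, where the sum runs over the nonzero $q\in\mathbb{Z}^2$ orthogonal to $\omega$. This number is negative. Hence $|s(r)|\geq cr$ for large $r$, while $h(r)=3r$. This proves (2).
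\smallskip

Finally, put $\Lambda_\alpha(r)=\log(e^{-3r}\Phi_\alpha(r))/\log r$. For fixed $r>1$ this is continuous in $\alpha$. Indeed, $\Phi_\alpha$ is continuous in $r$, and nearby parameters give metrics which are bi-Lipschitz with constants close to $1$. So for each integer $i\geq1$, the sets
$$\{\alpha:\Lambda_\alpha(r)<\tfrac12+\tfrac1i\mbox{ for some }r>i\},\qquad\{\alpha:\Lambda_\alpha(r)>1-\tfrac1i\mbox{ for some }r>i\}$$
are open. They are dense by (1) and (2). The intersection of all these sets is residual. For $\alpha$ in it, \eqref{both} gives $\liminf\Lambda_\alpha(r)=1/2$ and $\limsup\Lambda_\alpha(r)=1$. This proves (3).\qed

\begin{thebibliography}{99}

\bibitem{Bo} N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3}, Springer, 1989.

\bibitem{Br} E. Breuillard, Geometry of locally compact groups of polynomial growth and shape of large balls, Groups Geom. Dyn. 8 (2014), 669--732.

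\bibitem{CMS} Y. Chitour, P. Mason and M. Sigalotti, On the marginal instability of linear switched systems, Systems Control Lett. 61 (2012), 747--757.

\bibitem{CG} J.-P. Conze and Y. Guivarc'h, Remarques sur la distalit\'e dans les espaces vectoriels, C. R. Acad. Sci. Paris S\'er. A 278 (1974), 1083--1086.

\bibitem{Eb} P. Eberlein, Growth estimates for orbits of self adjoint groups, arXiv:1012.2898.

\bibitem{GM} F. P. Greenleaf and M. Moskowitz, Groups of automorphisms of Lie groups: density properties, bounded orbits, and homogeneous spaces of finite volume, Pacific J. Math. 86 (1980), 59--87.

\bibitem{GZ} N. Guglielmi and M. Zennaro, On the asymptotic properties of a family of matrices, Linear Algebra Appl. 322 (2001), 169--192.

\bibitem{Gu} Y. Guivarc'h, Croissance polynomiale et p\'eriodes des fonctions harmoniques, Bull. Soc. Math. France 101 (1973), 333--379.

\bibitem{Je} J. W. Jenkins, Growth of connected locally compact groups, J. Funct. Anal. 12 (1973), 113--127.

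\bibitem{Ma} R. Ma\~n\'e, On the minimizing measures of Lagrangian dynamical systems, Nonlinearity 5 (1992), 623--638.

\bibitem{Mo} I. D. Morris, Marginally unstable discrete-time linear switched systems with highly irregular trajectory growth, arXiv:2111.10225.

\bibitem{Ni} Yu. G. Nikonorov, Spectral properties of Killing vector fields of constant length, arXiv:1902.02500.

\bibitem{Pa} P. Pansu, Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es, Ergodic Theory Dynam. Systems 3 (1983), 415--445.

\bibitem{PJ} V. Yu. Protasov and R. M. Jungers, Resonance and marginal instability of switching systems, arXiv:1411.0497.

\bibitem{Ti} J. Tits, Automorphismes \`a d\'eplacement born\'e des groupes de Lie, Topology 3 (1964), suppl. 1, 97--107.

\bibitem{Wo1} J. A. Wolf, Homogeneity and bounded isometries in manifolds of negative curvature, Illinois J. Math. 8 (1964), 14--18.

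\bibitem{Wo2} J. A. Wolf, Bounded isometries and homogeneous quotients, J. Geom. Anal. 27 (2017), 56--64.

\bibitem{XN} M. Xu and Yu. G. Nikonorov, Algebraic properties of bounded Killing vector fields, arXiv:1904.08710.

\end{thebibliography}
\end{document}
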